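\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\Flat}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Computing the Depth of a Flat by Contracting Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the regression depth of a $k$-flat among $n$ points of $\R^d$,
$d\ge2$, in deterministic time $O(n^m+n\log n)$, where $m=\max(k,d-1-k)$,
except that the time is $O(n^m\log n)$ when $d=2k+1$. The previous bound,
for $1\le k\le d-2$, was randomized $O(n^{d-2}+n\log n)$. The exponent $m$
is optimal for algorithms based on sidedness tests, and any algorithm with a
smaller exponent would give the same speedup for Tukey depth in $\R^{m+1}$.
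\end{abstract}

\section{Introduction}

The regression depth of Rousseeuw and Hubert~\cite{RH} rates the fit of a
hyperplane to a set of data points by counting. It is the number of points
that must be removed before the hyperplane can be turned, without touching the
data, to a vertical position, where it no longer predicts anything. A deep
hyperplane is insensitive to outliers, and any $n$ points in $\R^d$ have one
of depth at least $n/(d+1)$~\cite{ABET}. Bern and Eppstein~\cite{BE-multi}
extended the notion to $k$-flats, which model $d-k$ response variables as
functions of $k$ explanatory variables. The case $k=0$ is Tukey depth. All
these depths are instances of one quantity, the \emph{crossing distance}
between two flats in an arrangement of hyperplanes.

The first algorithmic question about such a measure is how quickly it can be
evaluated. Rousseeuw and Struyf~\cite{RS} considered this question for points
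and hyperplanes, where building an arrangement gives the answer in time
$O(n^{d-1}+n\log n)$. Bern and Eppstein~\cite{BE-flat} saved a factor of $n$
for the dimensions in between. Their randomized algorithm finds the crossing
distance between a $j$-flat and a $k$-flat, $j,k\ge1$, in time
$O(n^{j+k-1}+n\log n)$, and hence the depth of a $k$-flat, $1\le k\le d-2$,
in time $O(n^{d-2}+n\log n)$. We know of no later improvement.

In this paper, we replace the exponent $j+k-1$ by $\max(j,k)$. If $j<k$, we
find the crossing distance deterministically in time $O(n^k+n\log n)$, the
time needed just to build the arrangement within the larger flat. If $j=k\ge1$,
the time is $O(n^k\log n)$. The exponent for regression depth thus drops from
$d-2$ to $m=\max(k,d-1-k)$. This is a strict improvement for every $k$ with
$2\le k\le d-3$, and it nearly halves the exponent in the middle of the range.
For a plane in $\R^5$, for instance, the time falls from $O(n^3)$ to
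$O(n^2\log n)$. For $k=1$ and $k=d-2$ we obtain the earlier bound without
randomization.

Like Bern and Eppstein, we decompose one of the flats recursively. But where
they maintain a data structure for the entire arrangement on the other flat, we
let that arrangement shrink as the recursion descends. The idea of simplifying
the input inside each recursive call is familiar from Eppstein's offline
spanning tree algorithm~\cite{Epp} and from Chan's algorithm for Klee's
measure problem~\cite{Chan}. The idea of refining one domain while coarsening
another comes from butterfly algorithms in numerical analysis~\cite{CDY}.

We also adapt an adversary argument of Erickson and Seidel~\cite{ES,Eri} to
show that $\Omega(n^{\max(j,k)})$ sidedness tests are necessary. In that
model our bound is tight except when $j=k\ge2$, where a gap of one logarithmic
factor remains.

\section{Definitions}

All dimensions are constants, and running times are for the real RAM. We do
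not assume general position, and points or hyperplanes may be repeated.

We use homogeneous coordinates. A point of projective $d$-space is a nonzero
vector of $\R^{d+1}$, up to scale. A $j$-flat is a linear subspace of dimension
$j+1$, and a hyperplane consists of the points orthogonal to some vector $h$.
The nonnegative combinations of vectors $p$ and $q$ form a closed line
segment, and replacing $q$ by $-q$ gives the other segment with the same
endpoints. The segment meets the hyperplane $h$ exactly when
$(h\cdot p)(h\cdot q)\le0$. The following two definitions are those
of~\cite{BE-flat,BE-multi}.

\begin{defn}
Given $n$ hyperplanes, the {\bf crossing distance} between flats $\Flat_1$ and
$\Flat_2$ is the smallest number of the hyperplanes met by a closed segment
from a point of $\Flat_1$ to a point of $\Flat_2$.
\end{defn}

For regression, write a data point as $(u,v)$, where $u\in\R^k$ holds the
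explanatory variables and $v\in\R^{d-k}$ the responses. A hyperplane is
\emph{vertical} if its equation does not involve $v$; this includes the
hyperplane at infinity. Two hyperplanes $\phi=0$ and $\psi=0$ bound two closed
\emph{double wedges}, $\phi\psi\le0$ and $\phi\psi\ge0$.

\begin{defn}
The {\bf regression depth} of a $k$-flat is the smallest number of data points
in a closed double wedge bounded by a hyperplane through the flat and a
vertical hyperplane.
\end{defn}

Under projective duality the data points become hyperplanes and double wedges
become segments. The hyperplanes through the given flat become the points of a
$(d-1-k)$-flat, and the vertical hyperplanes become the points of a $k$-flat.
Regression depth is the crossing distance between these two flats.

\section{Reduction to Counting Signs}

Let $h_1,\dots,h_n$ be the hyperplanes, and choose bases for a $j$-flat
$\Flat_1$ and a $k$-flat $\Flat_2$. Restricting the linear function $h_i$ to
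the two flats gives vectors $a_i\in\R^{j+1}$ and $b_i\in\R^{k+1}$, and the
crossing distance is
\begin{equation}\label{eq:dist}
\min_{x\ne0,\ y\ne0}\ \#\{\,i:(a_i\cdot x)(b_i\cdot y)\le0\,\}.
\end{equation}
For example, for the regression depth of the flat $v=0$, a data point $(u,v)$
supplies the two vectors $v$ and $(1,u)$.

An index with $a_i=0$ or $b_i=0$ is always counted, so we set such indices
aside. A small perturbation of $x$ and $y$ keeps positive products positive,
and so cannot increase the count. We may therefore require that none of the
remaining products vanish, and that the leading coordinates $x_0$ and $y_0$ be
nonzero. Negating both $x$ and $y$, or scaling either by a positive number,
has no effect. Hence we may take $y_0=1$ and $x_0=\pm1$. For each choice of
$x_0$, the expressions $a_i\cdot x$ and $b_i\cdot y$ are affine functions $f_i$
and $g_i$ of the other coordinates.

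Call a point of $\R^j$ \emph{generic} if no $f_i$ vanishes there, and a point
of $\R^k$ generic if no $g_i$ vanishes there. We have shown the following.

\begin{lemma}\label{lem:signs}
Computing the crossing distance between a $j$-flat and a $k$-flat reduces in
linear time to two instances of the following problem. Given at most $n$ pairs
of affine functions $f_i:\R^j\to\R$ and $g_i:\R^k\to\R$, none identically
zero, minimize $\#\{i:f_i(x)g_i(y)<0\}$ over generic $x\in\R^j$ and
$y\in\R^k$.
\end{lemma}

\section{Algorithms}

We now solve the problem of Lemma~\ref{lem:signs}. By symmetry we assume
$j\le k$. We also assume $k\ge1$, as the case $j=k=0$ is a linear scan.

The method is easiest to see for two lines, $j=k=1$. We compute more than is
asked for: the minimum over $x$ as a step function of $y$. Split the $x$-axis
at the median of the zeros of the $f_i$. Within one half, at most $n/2$ of the
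$f_i$ change sign, and we treat these indices recursively. The result is a step
function with at most $n/2$ breakpoints, because only the $g_i$ with the same
indices can affect it. The contribution of the other indices does not depend
on where $x$ lies within the half, so it can be added in one pass along the
$y$-axis. Taking the pointwise minimum over the two halves completes the
computation. As in merge sort, the time is $O(n\log n)$.

In higher dimensions, the step functions become tables with one entry for each
cell of an arrangement. For a set $I$ of indices, let $\Arr(I)$ be the
arrangement in $\R^k$ formed by the zero sets of the nonconstant $g_i$ with
$i\in I$. Its \emph{cells} are its open $k$-dimensional faces, and its
\emph{facets} are its $(k-1)$-dimensional faces. There are $O(|I|^k+1)$ of
each. The repeated splitting of the $x$-axis is replaced by the following
structure.

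\begin{defn}
A {\bf decomposition tree} is a rooted tree of bounded degree in which each
node is a nonempty open convex region $\Delta\subseteq\R^j$ with a list of
indices $I_\Delta$, such that:
\begin{enumerate}
\item The root is $\R^j$ and lists all indices. The leaves have empty lists.
\item The children of a node $\Delta$ lie in $\Delta$, their union is dense in
$\Delta$, and their lists are subsets of $I_\Delta$.
\item If $i\notin I_\Delta$, then $f_i$ has a constant sign
$\sigma_i(\Delta)=\pm1$ on $\Delta$.
\end{enumerate}
Each node $\Delta'$ with parent $\Delta$ stores the signs $\sigma_i(\Delta')$
for $i\in I_\Delta\setminus I_{\Delta'}$.
\end{defn}

For a node $\Delta$ and a generic point $y$, define
\[
F_\Delta(y)=\min_{\text{generic }x\in\Delta}\
\#\{\,i\in I_\Delta: f_i(x)g_i(y)<0\,\}.
\]
This function depends on $y$ only through the signs of the $g_i$ with
$i\in I_\Delta$. We may thus regard it as a table indexed by the cells of
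$\Arr(I_\Delta)$. The table at a leaf has the single entry $0$, and the
smallest entry at the root is the number we want.

\begin{lemma}\label{lem:rec}
For each internal node $\Delta$ and generic $y$,
\begin{equation}\label{eq:rec}
F_\Delta(y)=\min_{\Delta'}\ \bigl(F_{\Delta'}(y)+D_{\Delta'}(y)\bigr),
\end{equation}
where $\Delta'$ ranges over the children of $\Delta$ and
\[
D_{\Delta'}(y)=\#\{\,i\in I_\Delta\setminus I_{\Delta'}:
\sigma_i(\Delta')\,g_i(y)<0\,\}.
\]
\end{lemma}

\begin{proof}
A generic $x\in\Delta$ has a neighborhood in $\Delta$ on which no $f_i$ changes
sign, and this neighborhood meets some child. So the minimum over $\Delta$
equals the minimum over the union of its children. For $x$ in a child
$\Delta'$, the indices of $I_\Delta\setminus I_{\Delta'}$ contribute
$D_{\Delta'}(y)$, whatever the position of $x$. The minimum contribution of
the indices of $I_{\Delta'}$ is $F_{\Delta'}(y)$.
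\end{proof}

We wish to evaluate~\eqref{eq:rec} in constant time per table entry. For this
we must locate each cell of $\Arr(I_\Delta)$ in $\Arr(I_{\Delta'})$, and we
must find $D_{\Delta'}$ on each cell. Both tasks can be done by graph search.

At the outset, sort the zero sets of the nonconstant $g_i$ in order to give
each distinct hyperplane an integer name. Fix one cell of the full arrangement
as the \emph{base cell}. Negating both $f_i$ and $g_i$ where necessary, we
make every $g_i$ positive on the base cell. The \emph{cell graph} $G(I)$ has a
vertex for each cell of $\Arr(I)$, and the vertex containing the base cell is
distinguished. It has an edge for each facet, joining the cells on its two
sides. The edge is labeled by the name of the hyperplane containing the facet,
and is directed from the positive side of that hyperplane to the negative
side. Two cells share at most one facet, so there are no parallel edges.

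The cell graph for the set of all indices can be built in time
$O(n^k+n\log n)$, by sorting if $k=1$ and by incremental construction of the
arrangement if $k\ge2$~\cite{EOS,ESS}. This is the only geometric computation
that we perform in $\R^k$.

\begin{lemma}\label{lem:contract}
Given $G(I)$, a subset $I'\subseteq I$, and signs $\sigma_i=\pm1$ for
$i\in I\setminus I'$, we can find in time $O(|I|^k+1)$:
\begin{enumerate}
\item the graph $G(I')$, and for each cell $C$ of $\Arr(I)$ the cell $\pi(C)$
of $\Arr(I')$ that contains it;
\item for each cell $C$ of $\Arr(I)$, the number $D(C)$ of indices
$i\in I\setminus I'$ with $\sigma_ig_i<0$ on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the hyperplanes of $\Arr(I')$, and find the connected components formed
by the edges of $G(I)$ with unmarked labels, ignoring directions. The two ends
of an unmarked edge lie in the same cell of $\Arr(I')$. Conversely, suppose
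two cells of $\Arr(I)$ lie in the same cell $C'$ of $\Arr(I')$. Join them by a
segment that avoids all faces of dimension less than $k-1$. Since $C'$ is
convex, the segment stays in $C'$, so it traces a path of unmarked edges. The
components therefore correspond exactly to the cells of $\Arr(I')$. This gives
$\pi$ and the new distinguished vertex.

The facet of each marked edge lies in a facet of $\Arr(I')$, and every facet of
$\Arr(I')$ contains at least one such facet. So we obtain $G(I')$ by applying
$\pi$ to the ends of the marked edges and removing duplicates with a radix
sort.

For the second part, let $\delta_H$ be the sum of $\sigma_i$ over those
$i\in I\setminus I'$ for which $g_i$ has zero set $H$. One pass through $I$
computes all these sums. At the distinguished vertex, $D$ is the number of
$i\in I\setminus I'$ with $\sigma_i=-1$. Following an edge labeled $H$ turns
exactly the $g_i$ with zero set $H$ from positive to negative, and so changes
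$D$ by $\delta_H$. Following it backwards changes $D$ by $-\delta_H$. The graph
is connected, by the first paragraph with $I'=\emptyset$, so a search from the
distinguished vertex finds all values of $D$.

The marks and sums are kept in a global array indexed by names, and we reset
the entries used before returning. Each step takes time linear in $|I|$ plus
the size of $G(I)$.
\end{proof}

The algorithm is now a depth-first traversal of a decomposition tree. It enters
a node $\Delta$ with the graph $G(I_\Delta)$ in hand. At a leaf it returns the
one-entry table $0$. At an internal node it sets all table entries to infinity
and considers the children $\Delta'$ in turn. For each, it applies
Lemma~\ref{lem:contract} to obtain $G(I_{\Delta'})$, $\pi$, and $D_{\Delta'}$,
and then computes $F_{\Delta'}$ recursively. Finally, for each cell $C$, it
replaces the entry for $C$ by $F_{\Delta'}(\pi(C))+D_{\Delta'}(C)$ if that is
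smaller. By Lemma~\ref{lem:rec} the resulting table is $F_\Delta$. Since the
degree is bounded, the traversal takes time
\begin{equation}\label{eq:cost}
O\Bigl(\sum_\Delta\bigl(|I_\Delta|^k+1\bigr)\Bigr).
\end{equation}

It remains to supply a tree with short lists. For this we use Chazelle's
hierarchical cuttings~\cite{Cha}; see also~\cite{Mat}. In the statement,
hyperplanes are counted with multiplicity and simplices may be unbounded.

\begin{lemma}[Chazelle]\label{lem:cut}
For each $j\ge1$ there is a constant $\rho>1$ with the following property.
Given $n$ hyperplanes in $\R^j$, one can construct, deterministically in time
$O(n^j+n\log n)$, subdivisions $\Xi_0=\{\R^j\},\Xi_1,\dots,\Xi_L$ of $\R^j$
into simplices, with $L=\lceil\log_\rho n\rceil$, such that:
\begin{enumerate}
\item $\Xi_\ell$ has $O(\rho^{j\ell})$ simplices;
\item at most $n/\rho^\ell$ of the hyperplanes meet the interior of any
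simplex of $\Xi_\ell$;
\item for $\ell<L$, each simplex of $\Xi_\ell$ is the union of $O(1)$ simplices
of $\Xi_{\ell+1}$.
\end{enumerate}
The construction lists the hyperplanes meeting the interior of each simplex.
\end{lemma}

(For $j=1$ this is just repeated splitting at medians.) Apply the lemma to the
zero sets of the nonconstant $f_i$, and take the interiors of the simplices as
nodes. The root lists all indices, and every other node lists the indices whose
hyperplanes meet it. A simplex of $\Xi_L$ is met by at most one hyperplane. We
split it along that hyperplane, if there is one, and make the pieces its
children, with empty lists. The signs $\sigma_i(\Delta')$ are found by
evaluating $f_i$ at one point of $\Delta'$, which takes $O(|I_\Delta|+1)$ time
for each child of $\Delta$. This gives a decomposition tree. If $j=0$, we
instead use a root with a single leaf child, and the cost~\eqref{eq:cost} is
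$O(n^k)$.

For $j\ge1$, we have $n/\rho^\ell\ge1/\rho$ whenever $\ell\le L$, and the added
leaves increase the number of nodes by only a constant factor. Hence the
cost~\eqref{eq:cost} is of order
\[
\sum_{\ell=0}^{L}\rho^{j\ell}\Bigl(\frac{n}{\rho^\ell}\Bigr)^{k}
=n^k\sum_{\ell=0}^{L}\rho^{-(k-j)\ell}.
\]
The last sum is $O(1)$ if $j<k$, and $O(\log n)$ if $j=k$. Building the tree
and the first cell graph adds $O(n^k+n\log n)$. Together with
Lemma~\ref{lem:signs}, this proves our main result.

\begin{theorem}\label{thm:main}
The crossing distance between a $j$-flat and a $k$-flat in an arrangement of
$n$ hyperplanes can be computed deterministically in time $O(n^k+n\log n)$ if
$0\le j<k$, and in time $O(n^k\log n)$ if $j=k\ge1$.

Consequently, for $d\ge2$, $0\le k\le d-1$, and $m=\max(k,d-1-k)$, the
regression depth of a $k$-flat among $n$ points of $\R^d$ can be computed
deterministically in time $O(n^m+n\log n)$ if $d\ne2k+1$, and in time
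$O(n^m\log n)$ if $d=2k+1$.
\end{theorem}

\section{Lower Bounds}

Throughout this section $m\ge1$ is the dimension of the larger flat, so that
the vectors $b_i$ in~\eqref{eq:dist} lie in $\R^{m+1}$. The Tukey depth of the
origin among points $b_1,\dots,b_n$ is $\min_{y\ne0}\#\{i:b_i\cdot y\le0\}$. We
first observe that our problems contain this one.

\begin{lemma}\label{lem:tukey}
Tukey depth in $\R^{m+1}$ reduces in linear time to the crossing distance
between a $j$-flat and an $m$-flat, for any $j\le m$. It also reduces in linear
time to the regression depth of a $k$-flat in $\R^d$ whenever
$\max(k,d-1-k)=m$.
\end{lemma}

\begin{proof}
Points $b_i=0$ are always counted and can be set aside. Let every $a_i$ be the
unit vector $e=(1,0,\dots,0)$. The count in~\eqref{eq:dist} is then
$\#\{i:b_i\cdot y\le0\}$ if $x_0>0$, the same count for $-y$ if $x_0<0$, and
$n$ if $x_0=0$. So~\eqref{eq:dist} equals the Tukey depth. These vectors arise
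from the hyperplanes $h_i=(a_i,b_i)$ and two complementary coordinate flats.

For regression depth we use the flat $v=0$. If $m=d-1-k$, take the data points
$(0,b_i)$. If $m=k$, first change coordinates so that each
$b_i=(\beta_i,b_i')$ has $\beta_i\ne0$. For example, take
$b\cdot(1,\lambda,\dots,\lambda^m)$ as the leading coordinate of $b$, with
$\lambda$ larger than Cauchy's bound on the roots of these $n$ polynomials.
Then take the data points $(b_i'/\beta_i,\ \sgn(\beta_i)\,e)$. The $i$th
product in~\eqref{eq:dist} becomes $(e\cdot x)(b_i\cdot y)/|\beta_i|$, which
has the required sign.
\end{proof}

Planar Tukey depth requires $\Omega(n\log n)$ time in the algebraic decision
tree model~\cite{ACGST}, so Theorem~\ref{thm:main} is optimal for $m=1$. For
larger $m$, we know of no algorithm for Tukey depth in $\R^{m+1}$ with an
exponent below $m$. Such an algorithm would also find the halfspace of $\R^m$
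with the largest excess of red points over blue points: represent a red point
$p$ by $(1,p)$ and a blue one by $-(1,p)$. Munteanu, Omlor, and
Phillips~\cite{MOP} reduce affine degeneracy testing to that problem. Already
for $m=2$ one would obtain a truly subquadratic test for three collinear points
with integer coordinates. In general no such test is known~\cite{DPS}, even
after the recent subquadratic algorithm for 3SUM~\cite{AV}.

An unconditional bound holds in a restricted model. A \emph{sidedness test}
returns the sign of a minor, of any size, of the matrix with rows
$b_1,\dots,b_n$. A \emph{sidedness algorithm} may do anything with the vectors
$a_i$, but learns about the $b_i$ only through such tests. Our algorithm uses
the $b_i$ only to build one arrangement, a task that can be carried out with
tests of this kind. Erickson and Seidel~\cite{ES} proved that detecting an
affine degeneracy in $\R^m$ takes $\Omega(n^m)$ sidedness tests, and Munteanu
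et al.~\cite{MOP} carried this over to their red-blue problem by doubling each
point. We combine the same doubling with the curve used by
Erickson~\cite{Eri}, and give the argument in full.

\begin{theorem}\label{thm:lower}
Any sidedness algorithm for the crossing distance between a $j$-flat and an
$m$-flat, $j\le m$, makes $\Omega(n^m)$ tests in the worst case. The same holds
for the regression depth of a $k$-flat in $\R^d$ with $m=\max(k,d-1-k)$. For
randomized algorithms with error probability at most $1/3$, the bound applies
to the expected number of tests.
\end{theorem}

\begin{proof}
We construct one instance of Tukey depth, and $\Omega(n^m)$ modified instances
of smaller depth, such that each test distinguishes the original from at most
one of the modifications. All points lie, up to sign, on the curve
$c(t)=(1,t,\dots,t^{m-1},t^{m+1})$, which satisfies
\begin{equation}\label{eq:det}
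\det\bigl(c(t_0),\dots,c(t_m)\bigr)=(t_0+\dots+t_m)\prod_{p<q}(t_q-t_p).
\end{equation}

For $0\le s\le m$, put $\gamma_s=(m+1)(m+2)^s-\sum_{r=0}^m(m+2)^r$. Let
\emph{block} $s$ consist of the integers $z$ with $|z-2N\gamma_s|\le N$, where
$N$ is a large integer. The blocks are disjoint and occur in increasing order.
By uniqueness of representation in base $m+2$, a sum of $m+1$ of the
$\gamma_s$, with repetition allowed, is zero if each is used once, and
otherwise has absolute value at least $m+1$. Hence $m+1$ elements of the
blocks, again with repetition allowed, can sum to zero only if they include one
from each block. Call such a set with sum zero \emph{critical}. There are at
least $(N/m)^m$ critical sets, since any $m$ elements within $N/m$ of the
centers of blocks $1,\dots,m$ can be completed by an element of block $0$.

Let $\theta=1/(2m+2)$ and $\eta=\theta/(2m+2)$. For each $z$ in block $s$, put
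$t_z=z+\theta$ and create the pair of points
\[
(-1)^s\,c(t_z-\eta)\qquad\text{and}\qquad -(-1)^s\,c(t_z+\eta).
\]
There are $M=(m+1)(2N+1)$ pairs, so $n=2M$. The modified instance for a
critical set $Z$ is the same, except that $t_z=z$ for $z\in Z$.

The functions $P(t)=y\cdot c(t)$ with $y\ne0$ are exactly the nonzero
polynomials of degree at most $m+1$ with no $t^m$ term. The pair for $z$
contributes at least $1$ to $\#\{i:b_i\cdot y\le0\}$ unless
\[
(-1)^sP(t_z-\eta)>0>(-1)^sP(t_z+\eta),
\]
in which case $P$ has a root within $\eta$ of $t_z$. Suppose this happened for
$m+1$ pairs of the original instance. Then $P$ would have degree $m+1$, and its
roots would sum to zero. But their sum would also be within
$(m+1)\eta=\theta/2$ of an integer plus $1/2$, which is impossible. So the
original depth is at least $M-m$. In the instance for $Z$, take
$P(t)=\prod_{z\in Z}(z-t)$, which has no $t^m$ term. The pairs of $Z$
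contribute $0$. Each other pair contributes exactly $1$, because $P$ has no
root in its interval. So the modified depth is at most $M-m-1$.

Now consider a test on $m+1$ of the points. A modification preserves the order
of all parameters, so by~\eqref{eq:det} it can affect the test only through the
sign of their sum. This sum has the form $S+\nu\theta+\zeta$. Here $S$ is the
sum of the corresponding integers $z$, the number $\nu\le m+1$ counts the tested
points that were not moved, and $|\zeta|\le\theta/2$. If $S\ne0$, the sum has
the sign of $S$ in every instance. If $S=0$ and $\nu\ge1$, it is positive, as
it is in the original. So the answer can change only if $S=0$ and $\nu=0$. In
that case the tested points come from all $m+1$ blocks and all belong to pairs
of $Z$, so the test determines $Z$.

To deal with smaller minors, express all points in the basis
$c(\tau_0),\dots,c(\tau_m)$. The $\tau_s$ are fixed distinct numbers exceeding
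$m+1$ times the absolute value of every parameter used above. This does not
change any depth. Up to a fixed factor, a smaller minor is now a
determinant~\eqref{eq:det} in which some parameter is a $\tau_s$, so the sum of
its parameters is positive. Such a minor is therefore nonzero and has the same
sign in all our instances.

In particular, the leading coordinates $\beta_i$ are nonzero and have fixed
signs. The reductions of Lemma~\ref{lem:tukey} thus apply with no further
change of coordinates. They produce the same vectors $a_i$ for all our
instances, and at most rescale the $b_i$ by factors of fixed sign. For each
critical set $Z$, an algorithm run on the original instance must, with
probability at least $1/3$, make a test that distinguishes it from the instance
for $Z$. Since no test serves two critical sets, the expected number of tests
is at least $(N/m)^m/3=\Omega(n^m)$.
\end{proof}

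We have not removed the factor $\log n$ from Theorem~\ref{thm:main} when
$j=k\ge2$, and a better decomposition tree would not suffice to do so. If the
zero sets of the $f_i$ are in general position, they form $\Theta(n^k)$ cells.
A node $\Delta$ meets only $O(|I_\Delta|^k+1)$ of these cells, and a leaf meets
just one. As the degree is bounded, most cells meet a leaf of depth
$\Omega(\log n)$, and hence meet $\Omega(\log n)$ nodes. The sum
in~\eqref{eq:cost} is then $\Omega(n^k\log n)$. Whether some other method
achieves $O(n^k)$ in this case remains open.

\end{document}
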